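\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\hL}{\widehat{L\Omega}}

\begin{document}

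\title{Bloch's conjecture for singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the singular version of Bloch's conjecture on zero-cycles to smooth
varieties, in all dimensions and for arbitrary singularities. If the Chow group
of zero-cycles of a complex projective variety $X$ of dimension $n$ is finite
dimensional, then $H^n(X,\Omega^j_X)=0$ for $j\leq n-2$, and the converse follows
from Bloch's conjecture for correspondences between smooth varieties. With the
recent proof of Bloch's conjecture for surfaces with $p_g=0$, this gives the
converse for normal uniruled threefolds and for all reduced hypersurfaces in
$\PP^4$.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex projective variety, $A_0(X)$ its Chow group of
zero-cycles of degree $0$, and $T(X)$ the kernel of the Albanese map
$$\alb_X:A_0(X)\to \Alb_X(\C).$$
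By theorems of Mumford \cite{mumford} and Rojtman \cite{rojtman}, $A_0(X)$ is
finite dimensional exactly if $T(X)=0$, and this can only happen if $X$ has no
holomorphic forms of degree at least $2$. The converse is Bloch's conjecture
\cite{bloch}. For surfaces it was proved by Bloch-Kas-Lieberman \cite{bkl}
outside of general type, and in general in the recent preprint \cite{openai}.

If $X$ is a projective variety of dimension $n$ with arbitrary singularities,
one uses the Chow group $\CH^n(X)$ of Levine-Weibel \cite{lw}.
Esnault-Srinivas-Viehweg \cite{esv} constructed its Albanese variety, which can
have a toric and a unipotent part, and showed that finite dimensionality is
still equivalent to $T(X)=0$. The singular version of Bloch's conjecture (see
\cite{srinivasicm}, \cite{krishnacdh}) predicts that this happens if and only if
the sheaves of K\"ahler differentials satisfy
\begin{equation}\label{V}
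H^n(X,\Omega^j_X)=0\qquad\text{for } 0\leq j\leq n-2 .
\end{equation}
Srinivas \cite{srinivas} proved that the vanishing for $j=0$ is necessary. The
conjecture was reduced to the smooth case by Krishna-Srinivas \cite{ks} for
normal surfaces, and by Krishna \cite{krishna} for all surfaces. In higher
dimension, Krishna \cite{krishnacdh} compared $\CH^n(X)$ to its cdh-analog for
isolated singularities under cohomological hypotheses, and proved a finite
dimensionality result for the cdh-analog on normal threefolds. We treat all
dimensions and all singularities. The first result settles one direction of the
conjecture:

\begin{theorem}\label{mumford}
Let $X$ be a projective variety of dimension $n$. If $\CH^n(X)_\Q$ is generated
by the points of a closed subset of dimension at most $r$ of the regular locus,
then $H^n(X,\Omega_X^j)=0$ for $j<n-r$. In particular, $T(X)=0$ implies \eqref{V}.
\end{theorem}

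The other direction contains the open conjecture for smooth varieties, and we do
not prove it unconditionally. We deduce it from the following form of Bloch's
conjecture for a \emph{smooth} projective $Y$, which is predicted by the
Bloch-Beilinson conjectures together with the generalized Hodge conjecture, and
which is trivially true if $T(Y)=0$.

\begin{itemize}
\item[$B(Y)$:] If $\Gamma$ is a correspondence of degree $0$ from a smooth
projective $W$ to $Y$ such that $\Gamma^*$ is injective on $H^0(Y,\Omega^i_Y)$
for all $i\geq 2$, then $\Gamma_*:T(W)_\Q\to T(Y)_\Q$ is surjective.
\end{itemize}

\begin{theorem}\label{main}
Assume that $B(Y)$ holds for all smooth projective $Y$ of dimension at most $n$.
Then a projective variety $X$ of dimension $n$ has $T(X)=0$ if and only if it
satisfies \eqref{V}.
\end{theorem}

For a given $X$ the hypothesis is needed for only finitely many $Y$, see Theorem
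\ref{general}. For the proof we embed $T(X)$ into the motivic cohomology of
Elmanto-Morrow \cite{em} and compare $X$ to a hyperresolution $X_\bullet$.
Hypercovers were applied to Albanese maps in \cite{bvs} and \cite{geisser}, and
the use of cdh-descent \cite{chsw} in the present problem is due to Krishna
\cite{krishnacdh}. The cohomology of $X_\bullet$ is controlled by repeating the
Bloch-Srinivas decomposition of the diagonal \cite{bs} along the terms of
$X_\bullet$, as in the work of Bondarko-Sosnilo \cite{bondarko}. What remains is a
toric and a unipotent contribution. We show that differentiating with respect to
the constants detects both of them up to a countable group. It follows that
$T(X)$ is countable, and hence zero.

\smallskip

For threefolds, the surfaces which occur usually have $p_g=0$, so that
\cite{openai} applies to them. This preprint is used only for the following
theorem, its refinement Theorem \ref{three}, and Corollary \ref{hyper}.

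\begin{theorem}\label{normal}
Let $X$ be a normal projective threefold with
$H^3(X,\OO_X)=H^3(X,\Omega^1_X)=0$, and $\tilde X$ a resolution. Then $T(X)=0$ if
and only if $T(\tilde X)=0$. This is the case if $X$ is uniruled.
\end{theorem}

For hypersurfaces the answer is explicit, and normality is not needed:

\begin{corollary}\label{hyper}
A reduced hypersurface $X\subset\PP^4$ of degree $d$ has finite dimensional Chow
group of zero-cycles if and only if $d\leq 3$, or $d=4$ and $X$ is not a cone.
\end{corollary}

\medskip
Notation: A variety is a reduced scheme of finite type and pure dimension over
$\C$, and $A_0(X)$ consists of the classes having degree $0$ on every irreducible
component. For disconnected schemes, $A_0$, $\Alb$ and $T$ are the sums over the
connected components. We write $A_\Q=A\otimes\Q$ and
$\Omega^j_X=\Omega^j_{X/\C}$.

\section{The Albanese map and differential forms}
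Throughout, $X$ is a projective variety of dimension $n\geq 2$ with regular locus
$U$ (for $n\leq 1$ the results are classical). We denote by $k\subset\C$ a
countable algebraically closed field over which $X$ and the other objects under
discussion are defined, and we enlarge it when necessary. Models over $k$ carry a
subscript $k$.

Let $\omega$ be the dualizing sheaf of $X_k$. An element
$$\alpha\in H^n(X_k,\Omega^{n-i})^\vee=\Hom(\Omega^{n-i}_{X_k/k},\omega)$$
is given on $U_k$ by the exterior product with an $i$-form $\alpha_U$. The map
$\alpha\mapsto\alpha_U$ is injective, because
$\Hom(\mathcal F,\omega)=H^n(X_k,\mathcal F)^\vee$ vanishes for every coherent
$\mathcal F$ with support of dimension less than $n$.

We use the following results of \cite[Thms.~1, 2, \S\S1--3]{esv}.

\begin{itemize}
\item[(A1)] $\Alb_X$ is a connected commutative algebraic group, and $\alb_X$ is
surjective. After choosing a base point on each component of $U$, it is induced
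by a morphism $a:U\to\Alb_X$, and it is universal among homomorphisms from
$A_0(X)$ to commutative algebraic groups with this property.
\item[(A2)] The Lie algebra of $\Alb_X$ is
$H^n(X,\Omega_X^{n-1})/dH^n(X,\Omega_X^{n-2})$, and $\alb_X$ is given by
integration. That is, the pull-backs along $a$ of the invariant $1$-forms are the
forms $\alpha_U$, for $\alpha$ a linear form on this quotient.
\item[(A3)] $A_0(X)$ is generated by the images of the maps $\Pic^0(C)\to A_0(X)$
for reduced Cartier curves $C\subset X$. Their compositions with $\alb_X$ are
homomorphisms of algebraic groups.
\end{itemize}

By (A1) and (A3) there is a finite product $J$ of groups $\Pic^0(C)$, with the map
\begin{equation}\label{J}
\gamma:J(\C)\to A_0(X),
\end{equation}
such that $\alb_X\circ\gamma$ is a surjection of algebraic groups.

Let $\Q(j)$ be the rationalized motivic complexes of Elmanto-Morrow on
quasi-compact, quasi-separated $\Q$-schemes. We write $L\Omega_{/F}$ for the
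derived de Rham complex over a field $F$, and $\hL_{/F}$ for its Hodge
completion. We need two facts from \cite[Thm.~1.1, \S1.2, \S4]{em}; the second
refines the results of \cite{chsw}.

\begin{itemize}
\item[(M1)] The $\Q(j)$ satisfy Nisnevich descent, give the usual motivic
cohomology of smooth varieties, and $H^{2j}(X,\Q(j))$ is the Adams eigenspace
$K_0(X)^{(j)}_\Q$.
\item[(M2)] There are natural multiplicative trace maps
$\Q(j)\to R\Gamma(-,\hL^{\geq j}_{/\Q})$. Their fibers satisfy cdh-descent, and so
does $R\Gamma(-,\hL_{/\Q})$.
\end{itemize}

On smooth varieties the induced map $\Q(j)\to\Omega^j_{/\Q}[-j]$ is the usual
one, given by $\dlog$ on symbols. If $V_k$ is of finite type over $k$ and
$V=V_k\times_k\C$, then $\Omega^n_{V/k}$ is the direct sum of the sheaves
$\Omega^{n-i}_{V_k/k}\otimes_k\Omega^i_{\C/k}$. The trace therefore induces maps
$$\delta_i:R\Gamma(V,\Q(n))\to
R\Gamma(V_k,\Omega^{n-i})\otimes_k\Omega^i_{\C/k}[-n],$$
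which are natural in $V_k$.

For $x\in U(\C)$, the class $[\OO_x]\in K_0(X)^{(n)}_\Q$ defines an element
$\cl(x)$ of $H^{2n}(X,\Q(n))$. It comes from cohomology with support in $x$,
which can be calculated on $U$, and there it is the usual cycle class.

\begin{lemma}\label{inj}
The map $\cl:\CH^n(X)\to H^{2n}(X,\Q(n))$ is injective on $T(X)$.
\end{lemma}

\begin{proof}
The kernel of $\CH^n(X)\to K_0(X)$ is killed by $(n-1)!$ by Levine \cite{levine}.
By Biswas-Srinivas \cite{biswas}, the torsion of $A_0(X)$ injects into the
semi-abelian quotient of $\Alb_X$, so that $T(X)$ is torsion free.
\end{proof}

\begin{lemma}\label{residue}
View $x\in U(\C)$ as a $k$-morphism $\Spec\C\to U_k$. Then for every
$\alpha\in H^n(X_k,\Omega^{n-i})^\vee$ we have
$$(\alpha\otimes\id)\,\delta_i\cl(x)=\pm\, x^*\alpha_U\in\Omega^i_{\C/k},$$
with a sign depending only on $n$ and $i$.
\end{lemma}

\begin{proof}
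Choose \'etale coordinates $t_1,\dots,t_n$ on $U_k$ near the image of $x$, and
put $\tau_l=t_l(x)\in\C$. The functions $f_l=t_l-\tau_l$ are parameters of $X$ at
$x$, and the image of $\cl(x)$ in $H^n(X,\Omega^n_{X/k})$ comes from the
generalized fraction
$[df_1\wedge\dots\wedge df_n/f_1,\dots,f_n]\in H^n_x(X,\Omega^n_{X/k})$.
Its $i$th component is
$$\sum_{|I|=i}\pm\,[dt_{I^c}/f_1,\dots,f_n]\otimes d\tau_I .$$
Write $\alpha_U=\sum_I a_I\,dt_I$. The trace of duality theory is the residue on
local cohomology at $x$, so applying $\alpha$ gives $\pm\sum_I a_I(x)\,d\tau_I$.
The sign does not depend on $I$, because the sign of the shuffle $(I,I^c)$ occurs
twice.
\end{proof}

The next proof is the generic point argument of \cite{bloch} and \cite{srinivas}.

\begin{proof}[Proof of Theorem \ref{mumford}]
We can assume that the given closed subset $Z\subset U$ is defined over $k$. Let
$i>r$ and $\alpha\in H^n(X_k,\Omega^{n-i})^\vee$. A point $x\in Z(\C)$ factors
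through a field of transcendence degree at most $r$ over $k$, so that
$x^*\alpha_U=0$. By Lemma \ref{residue} and the hypothesis, the homomorphism
$(\alpha\otimes\id)\delta_i\cl$ is zero, hence $x^*\alpha_U=0$ for all
$x\in U(\C)$. Take for $x$ a $k$-embedding into $\C$ of the function field $F$ of
a component of $U_k$. Since $\Omega^i_{F/k}\to\Omega^i_{\C/k}$ is injective, we
get $\alpha_U=0$, hence $\alpha=0$.

If $T(X)=0$, then the map \eqref{J} is surjective, so the hypothesis holds with
$r=1$.
\end{proof}

\begin{lemma}\label{kills}
If $H^n(X,\Omega^{n-2}_X)=0$, then $\delta_1\cl$ vanishes on $T(X)$.
\end{lemma}

\begin{proof}
We can assume that $a:U\to\Alb_X$ is defined over $k$. Let
$\alpha\in H^n(X_k,\Omega^{n-1})^\vee$. By (A2) we have $\alpha_U=a^*\theta$ for
an invariant form $\theta$, which by linear algebra can be chosen over $k$. Since
$\theta$ is invariant, $p\mapsto p^*\theta$ is a homomorphism
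$\Alb_X(\C)\to\Omega^1_{\C/k}$. Lemma \ref{residue} now gives
$(\alpha\otimes\id)\delta_1\cl(z)=\pm\alb_X(z)^*\theta$ for all $z\in A_0(X)$.
\end{proof}

\begin{lemma}\label{countable}
If $T(X)$ is countable, then $T(X)=0$.
\end{lemma}

\begin{proof}
Enlarge $k$ so that the curves in \eqref{J} and the map $J\to\Alb_X$ are defined
over $k$, and so that every element of $T(X)$ is represented by a cycle of
$k$-points. Then $G=\Aut(\C/k)$ acts trivially on $T(X)$ and on its quotient
$\coker\gamma$.

If $H$ is a connected commutative algebraic group over $k$, then every
$G$-equivariant homomorphism from $H(\C)$ to a group with trivial action is zero.
Indeed, every element of $H(\C)$ is a difference of two points which are generic
over $k$, and any two such points are conjugate under $G$.

We apply this to $\Pic^0(C)\to\coker\gamma$ for any curve $C$ as in (A3), after
enlarging $k$ so that $C$ is defined over $k$, and find that $\gamma$ is
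surjective. Hence $T(X)$ is the image of $\ker(J\to\Alb_X)$. Applying the remark
to the connected component of this kernel shows that $T(X)$ is finite. As it is
torsion free, it vanishes.
\end{proof}

\subsection{Hyperresolutions}
Let $\pi:\tilde X\to X$ be a projective resolution which is an isomorphism over
$U$, and $\Sigma=X-U$. By \cite[I.2.15]{gnpp}, see also \cite[\S5.2]{ps}, it
extends to a cubical hyperresolution. This gives an augmented semi-simplicial
scheme $X_\bullet\to X$ with $X_s$ smooth and projective, and
$\dim X_s\leq n-s$. The construction starts with the square formed by $\pi$ and
$\Sigma$, then resolves the diagram $\pi^{-1}\Sigma\to\Sigma$, and all further
steps involve only schemes of dimension at most $n-2$. Thus the components of
dimension at least $n-1$ are the following:
\begin{itemize}
\item in $X_0$, the variety $\tilde X$ and resolutions of the
$(n-1)$-dimensional components of $\Sigma$;
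\item in $X_1$, resolutions of the $(n-1)$-dimensional components of
$\pi^{-1}\Sigma$.
\end{itemize}
We let $Y_s$ be the union of the components of $X_s$ of dimension exactly $n-s$,
so that $Y_0=\tilde X$. We put $X_{-1}=\emptyset$, and denote by $\partial$ the
alternating sum of the pull-backs along the face maps.

For a Zariski sheaf of complexes $\mathcal F$, let $\mathcal F(X_\bullet)$ be the
total complex of the $\mathcal F(X_s)$, and $\mathcal F(X,X_\bullet)$ the fiber of
$\mathcal F(X)\to\mathcal F(X_\bullet)$. Since $X_\bullet$ is built from abstract
blow-up squares, $\mathcal F(X,X_\bullet)$ is acyclic if $\mathcal F$ satisfies
cdh-descent \cite{gn}.

The derived exterior powers of the cotangent complex lie in non-positive degrees,
and $X$ has Zariski cohomological dimension $n$. Hence for every subfield
$F\subseteq\C$ we have
\begin{equation}\label{top}
H^{n+m-1}(X,L\Omega^{<m}_{/F})\cong
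H^n(X,\Omega^{m-1}_{X/F})/dH^n(X,\Omega^{m-2}_{X/F}).
\end{equation}

\begin{lemma}\label{hodge}
a) The maps
$H^q(X,L\Omega^{<m}_{/\C})\to H^q(X_\bullet,\Omega^{<m}_{/\C})$ are surjective for
all $q$ and $m$.

b) If $X$ satisfies \eqref{V}, then
$\partial:H^{n-s}(X_{s-1},\Omega^j)\to H^{n-s}(X_s,\Omega^j)$ is surjective for
all $s\geq 0$ and $j\leq n-2$.
\end{lemma}

\begin{proof}
a) By Bhatt \cite{bhatt}, $H^q(X,\hL_{/\C})$ is the singular cohomology
$H^q(X,\C)$, hence agrees with $H^q(X_\bullet,\Omega^\bullet_{/\C})$. This group
surjects onto $H^q(X_\bullet,\Omega^{<m}_{/\C})=H^q(X,\C)/F^m$, because the Hodge
spectral sequence degenerates \cite{deligne}. The surjection factors through
$H^q(X,L\Omega^{<m}_{/\C})$.

b) By a) and \eqref{top} with $m=j+1$, we have $\gr_F^jH^{n+j}(X,\C)=0$. The
spectral sequence $E_1^{s,t}=H^t(X_s,\Q)\Rightarrow H^{s+t}(X,\Q)$ of mixed Hodge
structures degenerates at $E_2$ \cite{deligne}. Applying the exact functor
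$\gr^j_F$, we see that
$$H^{n-s}(X_{s-1},\Omega^j)\to H^{n-s}(X_s,\Omega^j)\to H^{n-s}(X_{s+1},\Omega^j)$$
is exact. The last term vanishes because $\dim X_{s+1}<n-s$.
\end{proof}

\begin{proposition}\label{unipotent}
If $X$ satisfies \eqref{V}, then only countably many elements of the kernel of
$H^{2n}(X,\Q(n))\to H^{2n}(X_\bullet,\Q(n))$ are annihilated by $\delta_1$.
\end{proposition}

\begin{proof}
Put $\Phi^m_F=R\Gamma(-,L\Omega^{<m}_{/F})(X,X_\bullet)$. By (M2), the trace and
the boundary map give quasi-isomorphisms
$$\Q(n)(X,X_\bullet)\stackrel{\sim}{\longrightarrow}
R\Gamma(-,\hL^{\geq n}_{/\Q})(X,X_\bullet)\stackrel{\sim}{\longleftarrow}
\Phi^n_\Q[-1].$$
Hence the kernel in question is the image of a map
$b:H^{2n-1}(\Phi^n_\Q)\to H^{2n}(X,\Q(n))$.

On $\C$-schemes, $L\Omega^{<n}_{/\Q}$ has a natural finite filtration with graded
pieces
$$\Omega^i_{\C/\Q}\otimes_\C L\Omega^{<n-i}_{/\C}[-i],\qquad 0\leq i<n,$$
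obtained from the usual filtration of the de Rham complex of polynomial
$\C$-algebras. By Lemma \ref{hodge} a), $H^{2n-1-i}(\Phi^{n-i}_\C)$ injects into
$H^{2n-1-i}(X,L\Omega^{<n-i}_{/\C})$. For $i\geq 1$ the latter group vanishes by
\eqref{top} and \eqref{V}. Consequently both maps in
$$H^{2n-1}(\Phi^n_\Q)\to H^{2n-1}(\Phi^n_\C)\to H^{2n-1}(X,L\Omega^{<n}_{/\C})$$
are injective. Their composition factors through
$$H^{2n-1}(X,L\Omega^{<n}_{/k})=H^n(X,\Omega^{n-1}_{X/k})
=H^n(X_k,\Omega^{n-1})\otimes_k\C,$$
where we used \eqref{top}, \eqref{V} and the decomposition of $\Omega^j_{X/k}$.
Thus an element $\nu\in H^{2n-1}(\Phi^n_\Q)$ is determined by its image $\nu'$ in
$H^n(X_k,\Omega^{n-1})\otimes_k\C$.

By the definition of $b$, the trace of $b(\nu)$ is, up to sign, the boundary of
the image of $\nu$ in $H^{2n-1}(X,L\Omega^{<n}_{/\Q})$. Comparing to the sequence
$$0\to\Omega^n_{X/k}[-n]\to\Omega^{\leq n}_{X/k}\to\Omega^{<n}_{X/k}\to 0,$$
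we see that the image of $b(\nu)$ in $H^n(X,\Omega^n_{X/k})$ is $\pm d\nu'$.
Therefore
$$\delta_1b(\nu)=\pm(\id\otimes d)\nu'\in
H^n(X_k,\Omega^{n-1})\otimes_k\Omega^1_{\C/k}.$$
The kernel of $d:\C\to\Omega^1_{\C/k}$ is $k$, so if this element vanishes, then
$\nu'$ lies in the countable group $H^n(X_k,\Omega^{n-1})$.
\end{proof}

\section{Bloch's conjecture}
We keep the hyperresolution of the previous section, and define
$$R_s=\coker\big(\partial:\CH^{n-s}(X_{s-1})_\Q\to
\CH^{n-s}(X_s)_\Q=\CH_0(Y_s)_\Q\big).$$
Theorem \ref{main} follows from Theorem \ref{mumford} and the following result.

\begin{theorem}\label{general}
Let $X$ satisfy \eqref{V}. Assume that for each $s\geq 0$, either $B(Y_s)$ holds
or $T(Y_s)$ maps to zero in $R_s$. Then $T(X)=0$.
\end{theorem}

We use covariant Chow motives $M(W)$ with rational coefficients, and write $(a)$
for the tensor product with the $a$th power of the Lefschetz motive. Chow groups
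and Hodge homology are additive functors on motives, with
$$\CH_r(M(W)(a))=\CH_{r-a}(W)_\Q,\qquad
H_{p,q}(M(W)(a))=H^{q-a}(W,\Omega^{p-a})^\vee .$$
We recall the argument of Bloch-Srinivas \cite{bs} in the form we need.

\begin{lemma}\label{diagonal}
Let $Y$ be smooth and projective, and $\varphi:N\to M(Y)$ a morphism of Chow
motives which is surjective on $\CH_0$. Then there are a morphism $h:M(Y)\to N$
and a smooth projective $D$ such that $\id-\varphi h$ factors through $M(D)(1)$.
\end{lemma}

\begin{proof}
We can assume that $\varphi$ is defined over $k$, and construct $h$ over $k$ on
each component $Y'$ of $Y_k$. Embed $F=k(Y')$ into $\C$. By specialization and
transfer, the cokernel of $\varphi$ on $\CH_0$ over $F$ injects into the cokernel
over $\C$, so it vanishes. Hence the generic point of $Y'$, viewed in
$\CH_0(Y_F)_\Q$, lifts to $\CH_0(N_F)$. Spreading out a lift gives
$h:M(Y')\to N$. The difference of the inclusion $M(Y')\to M(Y)$ and $\varphi h$
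vanishes at the generic point of $Y'$, so it is represented by a cycle on
$D'\times Y$ for a divisor $D'\subset Y'$. This cycle lifts rationally to
$D\times Y$ for a resolution $D$ of $D'$, which means that the difference factors
through the Gysin morphism $M(Y')\to M(D)(1)$.
\end{proof}

\begin{proposition}\label{layers}
Under the hypothesis of Theorem \ref{general} we have $T(\tilde X)=0$, and $R_s=0$
for $s\geq 2$. The group $A_0(Y_1)$ maps to zero in $R_1$, and the cycle class map
induces an isomorphism
\begin{equation}\label{R1}
R_1\otimes_\Q\C\cong\coker\big(\partial:H^{n-1}(X_0,\Omega^{n-1})\to
H^{n-1}(X_1,\Omega^{n-1})\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $P_s$ be the sum of the motives $M(W)(n-\dim W)$, where $W$ runs through the
components of $X_s$. The transposed graphs of the face maps make
$(P_\bullet,\partial)$ a complex of motives with
$$\CH_r(P_s)=\CH^{n-r}(X_s)_\Q,\qquad H_{p,q}(P_s)=H^{n-q}(X_s,\Omega^{n-p}).$$
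Let $\mathcal C_s$ be the class of finite sums of motives $M(W)(a)$ with $W$
connected and $a\geq 0$, such that $a\geq s$ or $a+\dim W\leq 1$. We have
$P_s=M(Y_s)(s)\oplus P_s'$, where all summands of $P_s'$ have twist at least
$s+1$. Denote the inclusion of the first summand by $\iota$, and the projection
onto it by $\rho$. Then $\rho$ is an isomorphism on $\CH_s$ and on all $H_{p,s}$.
We prove the following statement by induction on $s$.

\begin{itemize}
\item[$(*_s)$] There are $Q_s\in\mathcal C_s$ and morphisms
$P_{s-1}\stackrel{u}{\to}Q_s\stackrel{v}{\to}P_{s-1}$ with $\partial vu=\partial$.
\end{itemize}

This is trivial for $s=0$, as $P_{-1}=0$. Assume $(*_s)$. Then $\partial$ and
$\partial v:Q_s\to P_s$ have the same image under any additive functor to abelian
groups. By Lemma \ref{hodge} b), $\partial v$ is therefore surjective on $H_{p,s}$
for all $p\geq 2$. A summand $M(W)(a)$ of $Q_s$ with $a\neq s$ does not contribute
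to these groups: either $s-a<0$, or $p-a>\dim W$. Collect the summands with $a=s$
into $M(W_s)(s)$. The restriction of $\rho\partial v$ to $M(W_s)(s)$ is a
correspondence $\Gamma$ from $W_s$ to $Y_s$ with two properties:
\begin{itemize}
\item $\Gamma^*$ is injective on $H^0(Y_s,\Omega^i)$ for all $i\geq 2-s$;
\item $\Gamma_*\CH_0(W_s)_\Q$ maps to zero in $R_s$.
\end{itemize}
Under either alternative of the hypothesis, it follows that $T(Y_s)$ maps to zero
in $R_s$. For $s=0$ this says that $T(\tilde X)_\Q=0$, hence $T(\tilde X)=0$. If
$s\geq 1$, then the injectivity on $1$-forms shows that a multiple of $\Gamma$
induces a surjection $\Alb_{W_s}\to\Alb_{Y_s}$, so that all of $A_0(Y_s)$ maps to
zero in $R_s$. If $s\geq 2$, then the injectivity on $0$-forms shows in addition
that $\Gamma_*$ is surjective on $H_0(-,\Q)$, and hence $R_s=0$.

In each case there is a smooth projective $S$ of dimension at most $1-s$ with a
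map to $Y_s$ such that $\CH_0(S)_\Q$ surjects onto $R_s$. For $s=0$ take a
complete intersection curve in each component, for $s=1$ a point on each
component, and for $s\geq 2$ the empty scheme. Lemma \ref{diagonal}, applied to
$P_{s-1}(-s)\oplus M(S)\to M(Y_s)$, gives a morphism $h:M(Y_s)(s)\to P_{s-1}$ such
that $\id-\rho\partial h$ factors through $M(S)(s)\oplus M(D)(s+1)$. The
endomorphism
$$e=\id-\partial h\rho=(\id-\iota\rho)e+\iota(\id-\rho\partial h)\rho$$
of $P_s$ then factors through $P_s'\oplus M(S)(s)\oplus M(D)(s+1)$, which lies in
$\mathcal C_{s+1}$. Since $\partial^2=0$ we have $\partial e=\partial$, and
$(*_{s+1})$ follows.

It remains to prove \eqref{R1}. The summands of $Q_1$ which contribute to
$H_{1,1}$ are those of the form $M(W)(1)$ and the motives of curves. For both
types, $H_{1,1}$ is spanned by cycle classes. By $(*_1)$, the image of $\partial$
in $H_{1,1}(P_1)=H_0(Y_1,\C)$ is thus spanned by the classes of the elements of
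$\partial\CH_1(P_0)$. Since $A_0(Y_1)$ maps to zero in $R_1$, the quotient of
$H_0(Y_1,\Q)$ by these classes is $R_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Consider the spectral sequence
$$E_1^{s,t}=H^t(X_s,\Q(n))\Rightarrow H^{s+t}(X_\bullet,\Q(n)).$$
For smooth $W$ we have $H^t(W,\Q(n))=0$ if $t>n+\dim W$. Hence $E_1^{s,t}=0$ for
$s+t>2n$, and $E_1^{s,2n-s}$ is the higher Chow group of zero-cycles
$\CH^n(Y_s,s)_\Q$. All closed points are rational, and $\CH^s(\C,s)=K_s^M(\C)$
\cite{totaro}, so the product map
$$\CH_0(Y_s)_\Q\otimes K^M_s(\C)\to E_1^{s,2n-s}$$
is surjective. As products commute with $\partial$, the group
$E_\infty^{s,2n-s}$ is a quotient of $R_s\otimes K_s^M(\C)$. By Proposition
\ref{layers} it vanishes for $s\geq 2$, and we obtain a surjection
$$R_1\otimes\C^\times\to K:=
\ker\big(H^{2n}(X_\bullet,\Q(n))\to\CH_0(\tilde X)_\Q\big)=E_\infty^{1,2n-1}.$$

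The map $\delta_1$ induces a map to the corresponding spectral sequence for
$R\Gamma(X_{\bullet,k},\Omega^{n-1})\otimes_k\Omega^1_{\C/k}$. No differential
$d_r$ with $r\geq 2$ ends in the column $s=1$. Hence $\delta_1$, followed by the
projection to the first graded piece, gives a map
$$K\to\coker\big(H^{n-1}(X_{0,k},\Omega^{n-1})\to
H^{n-1}(X_{1,k},\Omega^{n-1})\big)\otimes_k\Omega^1_{\C/k}.$$
By \eqref{R1} its target is $R_1\otimes_\Q\Omega^1_{\C/k}$. The $k$-points $y$ of
$Y_1$ generate $R_1$, and for $c\in\C^\times$ the multiplicativity of the trace
gives $\delta_1([y]\cdot c)=\pm[y]\otimes\dlog c$. So the composition
$$R_1\otimes\C^\times\to K\to R_1\otimes_\Q\Omega^1_{\C/k}$$
is $\pm\id\otimes\dlog$. Its kernel $R_1\otimes k^\times$ is countable, and
therefore $K\cap\ker\delta_1$ is countable.

By Lemmas \ref{inj} and \ref{kills} we can view $T(X)$ as a subgroup of
$H^{2n}(X,\Q(n))$ annihilated by $\delta_1$. By the universal property (A1), its
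image in $\CH_0(\tilde X)$ lies in $T(\tilde X)=0$. Its image in
$H^{2n}(X_\bullet,\Q(n))$ thus lies in $K\cap\ker\delta_1$, and is countable. The
kernel of $T(X)\to H^{2n}(X_\bullet,\Q(n))$ is countable by Proposition
\ref{unipotent}. We conclude by Lemma \ref{countable}.
\end{proof}

\noindent{\bf Remark:} The hypothesis on $Y_s$ is empty for $s\geq n-1$, and under
\eqref{V} the hypothesis on $Y_0$ says that $T(\tilde X)=0$. For $n=2$ we recover
the theorem of Krishna \cite{krishna}.

\section{Threefolds}
We first calculate condition \eqref{V} for a reduced hypersurface
$X=\{f=0\}\subset\PP^4$ of degree $d$. The dualizing sheaf is $\OO_X(d-5)$, so
$H^3(X,\OO_X)=0$ if and only if $d\leq 4$. By the conormal sequence,
$$H^3(X,\Omega^1_X)^\vee=\ker\big(H^0(X,T_{\PP^4}(d-5)|_X)\to
H^0(X,\OO_X(2d-5))\big).$$
Since $H^1(X,\OO_X(d-5))=0$, the Euler sequence shows that the source vanishes
for $d\leq 3$. For $d=4$ it shows that the source is $\C^5$, with the map
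$(c_l)\mapsto\sum_l c_l\,\partial f/\partial x_l$. This map has a non-trivial
kernel exactly if $X$ is a cone. Hence \eqref{V} is equivalent to the condition in
Corollary \ref{hyper}.

For example, let $X$ be the cone over a quartic surface whose only singularity is
an ordinary triple point. Then $X$ is normal and rational, so that
$\CH_0(\tilde X)=\Z$, and $H^3(X,\OO_X)=0$. Nevertheless $\CH^3(X)$ is infinite
dimensional by Theorem \ref{mumford}.

Now let $X$ be any projective threefold. For an irreducible surface, $p_g$ and $T$
refer in this section to a smooth projective model. We use the main result of
\cite{openai}: a smooth connected complex projective surface $S$ with $p_g(S)=0$
has $T(S)=0$. We call a $2$-dimensional component $Z$ of the singular locus
\emph{critical} if $p_g(Z)>0$, if exactly one surface $E$ in the normalization of
$X$ lies over $Z$, and if $p_g(E)=p_g(Z)$.

\begin{theorem}\label{three}
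Let $X$ be a projective threefold, and assume that $T(E)\to T(Z)$ is injective for
every critical $Z$. Then $T(X)=0$ if and only if $X$ satisfies \eqref{V} and
$T(\tilde X)=0$. If all irreducible components of $X$ are uniruled, then
$T(\tilde X)=0$ follows from \eqref{V}.
\end{theorem}

A normal threefold has no critical surfaces, so this contains Theorem
\ref{normal}.

\begin{proof}
If $T(X)=0$, then \eqref{V} holds by Theorem \ref{mumford}. Moreover the quotient
$A_0(\tilde X)$ of $A_0(X)$ is finite dimensional, so that $T(\tilde X)=0$.

For the converse we apply Theorem \ref{general}. We have $T(Y_s)=0$ for $s\neq 1$,
so it suffices to show that $T(E)$ maps to zero in $R_1$ for every component $E$
of $Y_1$. By \cite{openai} we can assume that $p_g(E)>0$.

Lemma \ref{hodge} b) with $s=0$ and $j=1$ gives $H^3(\tilde X,\Omega^1)=0$, hence
$H^0(\tilde X,\Omega^2)=0$ and $H^2(\tilde X,\OO)=0$. The same lemma with $s=1$
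and $j=0$ then gives a surjection
$$\bigoplus_Z H^2(Z,\OO)\to H^2(Y_1,\OO),$$
where $Z$ runs through the $2$-dimensional components of $X_0$. A component $E'$
of $Y_1$ maps to at most one such $Z$. The map $H^2(Z,\OO)\to H^2(E',\OO)$ is
injective if $E'$ dominates $Z$, and zero otherwise. Surjectivity therefore
implies that $E$ dominates some $Z$, that no other component of $Y_1$ dominates
this $Z$, and that $p_g(E)=p_g(Z)$. Since $\tilde X$ agrees with the normalization
of $X$ over its points of codimension $1$, the surface $Z$ is a model of a
critical one.

Let $g:E\to Z$ be the face map, and $t\in T(E)$. The element
$(\deg g)t-g^*g_*t$ of $T(E)$ is annihilated by $g_*$, so it vanishes by
hypothesis. Zero-cycles on $Z$ pull back to zero on the other components of $Y_1$,
hence $(\deg g)t=\pm\partial(g_*t)$, and $t$ maps to zero in $R_1$.

Finally assume \eqref{V}, and let $Y$ be a uniruled component of $\tilde X$. The
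base $S$ of its maximal rationally connected fibration \cite[IV.5]{kollar}, chosen
smooth and projective, has dimension at most $2$. It has no holomorphic $2$-forms
because $Y$ has none, so $T(S)=0$ by \cite{openai}. Any two points of a general
fiber are rationally equivalent, hence a multisection gives an inverse to
$\CH_0(Y)_\Q\to\CH_0(S)_\Q$. Thus the torsion free group $T(Y)$ vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
By the calculation above and Theorems \ref{mumford} and \ref{three}, it suffices to
show that for $d\leq 4$ the components of $X$ are uniruled, and that there are no
critical surfaces. Each component is a specialization of smooth Fano
hypersurfaces, hence uniruled \cite[IV.1]{kollar}.

Let $Z$ be a $2$-dimensional component of the singular locus. If $Z$ lies in the
singular locus of one component of $X$, then $\deg Z\leq 3$, because an integral
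plane curve of degree at most $4$ has at most three singular points. Otherwise $Z$
lies on two components, and then $\deg Z\leq 3$ or $Z$ is a complete intersection
of two quadrics. So $Z$ is birational to a surface of degree at most $3$ in
$\PP^3$, or it has dualizing sheaf $\OO_Z(-1)$. In both cases $p_g(Z)=0$.
\end{proof}

\noindent{\bf Question:} If $X$ is normal of dimension at least $4$ and satisfies
\eqref{V}, can one deduce $T(X)=0$ from $T(\tilde X)=0$ alone?

\smallskip

The proof above uses that in dimension $3$ condition \eqref{V} forces the
exceptional divisors to have no holomorphic $2$-forms. In dimension $4$, Lemma
\ref{hodge} only bounds their $2$-forms by $H^3(\tilde X,\Omega^1)$, and this group
can be non-zero even if $\tilde X$ is rational.

\begin{thebibliography}{99}
\bibitem{bvs} L. Barbieri-Viale, V. Srinivas, Albanese and Picard 1-motives,
M\'em. Soc. Math. Fr. 87 (2001).
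\bibitem{bhatt} B. Bhatt, Completions and derived de Rham cohomology,
arXiv:1207.6193.
\bibitem{biswas} J. Biswas, V. Srinivas, Roitman's theorem for singular projective
varieties, Compositio Math. 119 (1999), 213--237.
\bibitem{bloch} S. Bloch, Lectures on algebraic cycles, Duke Univ. Math. Series
IV, 1980.
\bibitem{bkl} S. Bloch, A. Kas, D. Lieberman, Zero cycles on surfaces with
$p_g=0$, Compositio Math. 33 (1976), 135--145.
\bibitem{bs} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic
cycles, Amer. J. Math. 105 (1983), 1235--1253.
\bibitem{bondarko} M. Bondarko, V. Sosnilo, On Chow-weight homology of geometric
motives, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{chsw} G. Corti\~nas, C. Haesemeyer, M. Schlichting, C. Weibel, Cyclic
homology, cdh-cohomology and negative $K$-theory, Ann. of Math. 167 (2008),
549--573.
\bibitem{deligne} P. Deligne, Th\'eorie de Hodge III, Publ. Math. IHES 44 (1974),
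5--77.
\bibitem{em} E. Elmanto, M. Morrow, Motivic cohomology of equicharacteristic
schemes, arXiv:2309.08463.
\bibitem{esv} H. Esnault, V. Srinivas, E. Viehweg, The universal regular quotient
of the Chow group of points on projective varieties, Invent. Math. 135 (1999),
595--664.
\bibitem{geisser} T. Geisser, Rojtman's theorem for normal schemes, Math. Res.
Lett. 22 (2015).
\bibitem{gn} F. Guill\'en, V. Navarro Aznar, Un crit\`ere d'extension des
foncteurs d\'efinis sur les sch\'emas lisses, Publ. Math. IHES 95 (2002), 1--91.
\bibitem{gnpp} F. Guill\'en, V. Navarro Aznar, P. Pascual Gainza, F. Puerta,
Hyperr\'esolutions cubiques et descente cohomologique, Lecture Notes in Math.
1335, Springer, 1988.
\bibitem{kollar} J. Koll\'ar, Rational curves on algebraic varieties, Springer,
1996.
\bibitem{krishna} A. Krishna, Zero cycles on singular surfaces, J. K-Theory 4
(2009).
\bibitem{krishnacdh} A. Krishna, A cdh approach to zero-cycles on singular
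varieties, arXiv:1003.0264.
\bibitem{ks} A. Krishna, V. Srinivas, Zero-cycles and $K$-theory on normal
surfaces, Ann. of Math. 156 (2002), 155--195.
\bibitem{levine} M. Levine, Riemann-Roch for 0-cycles on a singular variety,
arXiv:2609.32599.
\bibitem{lw} M. Levine, C. Weibel, Zero cycles and complete intersections on
singular varieties, J. Reine Angew. Math. 359 (1985), 106--120.
\bibitem{mumford} D. Mumford, Rational equivalence of 0-cycles on surfaces,
J. Math. Kyoto Univ. 9 (1969), 195--204.
\bibitem{openai} OpenAI, Bloch's conjecture for surfaces with $p_g=0$, preprint,
24 September 2026, github.com/openai/math, entry 040.
\bibitem{ps} C. Peters, J. Steenbrink, Mixed Hodge structures, Springer, 2008.
\bibitem{rojtman} A. A. Rojtman, Rational equivalence of zero-cycles, Math. USSR
Sb. 18 (1972), 571--588; The torsion of the group of 0-cycles modulo rational
equivalence, Ann. of Math. 111 (1980), 553--569.
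\bibitem{srinivas} V. Srinivas, Zero cycles on singular varieties, in: The
arithmetic and geometry of algebraic cycles (Banff, 1998), Kluwer, 2000.
\bibitem{srinivasicm} V. Srinivas, Algebraic cycles on singular varieties, Proc.
ICM 2010, vol. II, 603--623.
\bibitem{totaro} B. Totaro, Milnor $K$-theory is the simplest part of algebraic
$K$-theory, K-Theory 6 (1992), 177--189.
\end{thebibliography}

\end{document}
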